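\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bX}{\boldsymbol{X}_n}
\newcommand{\hD}{\hat{\mathcal D}_n}
\newcommand{\cD}{\check{\mathcal D}_n}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\textsc{#1}}

\begin{document}

\title{\bf Good--Turing confidence intervals via Bayesian nonparametrics:\\ a distribution-free Bernstein--von Mises theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
The probability of discovering a new species is usually estimated either by the Good--Turing method or by a Bayesian nonparametric analysis. The two point estimates are known to agree to first order when the data are generated from a two parameter Poisson--Dirichlet prior. We ask whether a Bayesian analysis can recover the Good--Turing inference, error bars included, when the population is arbitrary. We show that it can. We construct one explicit species sampling prior, not depending on the sample size $n$, under which the posterior distribution of the missing mass is asymptotically Gaussian, centred at the Good--Turing estimator and with the variance found by Esty. Its credible intervals therefore have asymptotically exact frequentist coverage. The convergence is uniform over all populations whose expected number of singletons lies between a fixed power of $\log n$ and $(1-c)n$, with no assumption on their shape or tail. The posterior mean differs from the Good--Turing estimator by $O(n^{-1}\log\log n)$. Over the same populations, the worst-case coverage of Poisson--Dirichlet credible intervals tends to zero, however the two parameters are estimated. We also show that no species sampling prior can match two Good--Turing estimators of positive order to within $o(n^{-1/2})$ on all these populations.

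\vspace*{.2in}
\noindent\textsc{Keywords}: Bayesian nonparametrics; Bernstein--von Mises theorem; credible intervals; discovery probability; frequentist coverage; Good--Turing estimator; missing mass; Poisson mixture.

\section{Introduction}

Let $\bX=(X_1,\ldots,X_n)$ be independent draws from a population whose species have unknown proportions $p=(p_i)_{i\ge1}$, and let $\P_p$ be their law. Write $N_{i,n}$ for the number of times that species $i$ is observed, $M_l$ for the number of species observed exactly $l$ times, and $K_n=\sum_{l\geq1}M_l$. The chance that the next individual belongs to a species seen $l$ times is the discovery probability
\[
D_n(l)=\sum_{i\ge1}p_i\mathbf 1\{N_{i,n}=l\}.
\]
The case of greatest practical interest is the missing mass $D_n(0)$, which is the probability of finding a new species.

Favaro, Nipoti and Teh (2016) connected the frequentist and the Bayesian nonparametric estimators of discovery probabilities, and equipped the latter with credible intervals. Their results take the prior to be a correct description of the population. The Good--Turing method, in contrast, is valued because it needs no such description. This paper concerns what a Bayesian analysis can deliver in that generality. We first recall the two approaches.

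\subsection{The Good--Turing approach}

The estimator of Good (1953) is $\cD(l)=(l+1)M_{l+1}/n$. For $l=0$ its error is described by a central limit theorem due to Esty (1983), which Zhang and Zhang (2009) brought to its final form. Put
\[
V_n=M_1\Big(1-\frac{M_1}{n}\Big)+2M_2 ,
\]
and allow $p$ to depend on $n$. We shall use the following consequence of Theorem 1 and Remarks 2 and 3 in Zhang and Zhang (2009). If $\limsup\E_p[M_1]/n<1$ and $\sum_inp_ie^{-np_i}/(\log n)^2\to\infty$, then under $\P_p$
\begin{equation}\label{esty}
\frac{n\{D_n(0)-\cD(0)\}}{\sqrt{V_n}}\stackrel{\mathrm w}{\longrightarrow}N(0,1).
\end{equation}
The resulting confidence intervals are valid for uniform, power law and highly irregular populations alike. Some growth condition is unavoidable, since the same authors show that the error, standardized by the population version of $V_n$, is not asymptotically normal when $\E_p[M_1+M_2]$ stays bounded.

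\subsection{The Bayesian nonparametric approach}

A species sampling prior (Pitman, 1996) is the law of a random probability measure
\[
P=\sum_{i\ge1}p_i\delta_{Y_i}+\Big(1-\sum_{i\ge1}p_i\Big)\nu_0 ,
\]
where the labels $Y_i$ are drawn independently from a nonatomic law $\nu_0$, independently of the random weights. The diffuse part is called dust, and every individual drawn from it belongs to a new species. Given $P$ the observations are independent with law $P$, and $D_n(0)=1-P(\{X_1,\ldots,X_n\})$. The posterior distribution of $D_n(l)$ depends only on the partition of the sample into species. We denote its mean by $\hD(l)$.

This approach to discovery probabilities was introduced by Lijoi, Mena and Pr\"unster (2007). The standard choice is the two parameter Poisson--Dirichlet prior $\mathrm{PD}(\sigma,\vartheta)$, with $0\le\sigma<1$ and $\vartheta>-\sigma$ estimated from the data. Under it (Arbel et al., 2017)
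\begin{equation}\label{beta}
D_n(0)\mid\bX\ \sim\ \mathrm{Beta}(\vartheta+\sigma K_n,\ n-\sigma K_n).
\end{equation}
For $\sigma>0$, Favaro, Nipoti and Teh (2016) proved that $\hD(l)/\cD(l)\to1$ when the data are generated from the prior. Arbel et al.\ (2017) extended this equivalence to Gibbs-type priors; see also Cerquetti (2019).

The available frequentist theory concerns other quantities. Franssen and van der Vaart (2022) study the posterior of $P$ at the scale $n^{-1/2}$, which for a fixed population is coarser than the scale of \eqref{esty}. Balocchi, Favaro and Naulet (2022) study the posterior of $(\sigma,\vartheta)$. Colombi et al.\ (2026) establish the frequentist validity of one-sided credible bounds for the largest probability of an unseen species. We know of no earlier prior for which a posterior counterpart of \eqref{esty} has been proved.

\subsection{Contributions of the paper and outline}

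Fix $c\in(0,1)$ and consider the class of populations
\[
\mathcal P_n=\Big\{p:\ (\log n)^{60}\le\sum_{i\ge1}np_ie^{-np_i}\le(1-c)n\Big\}.
\]
The sum is the Poisson approximation to the expected number of singletons. For a fixed population the upper bound always holds for large $n$. The lower bound holds as soon as the expected number of singletons grows like any positive power of $n$.

We introduce a prior, which we call split Dirichlet, with three properties that hold uniformly over $\mathcal P_n$: i) its estimator of the missing mass is the Good--Turing estimator up to $O(n^{-1}\log\log n)$; ii) the limit \eqref{esty} holds under the posterior distribution; iii) its credible intervals have asymptotically exact coverage. Two negative results complement these. Property iii) fails completely for the posterior \eqref{beta}, whatever the estimates of its parameters. No prior has an analogue of i) for two positive values of $l$ at once.

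The difficulty is that $\mathcal P_n$ contains populations, such as the uniform ones, at the boundary of the model. At such a population the expected number of singletons can be increased without altering the other counts, but it cannot be decreased. The usual proof of a semiparametric Bernstein--von Mises theorem (Castillo and Rousseau, 2015) needs to move the parameter in both directions. Our prior charges a small price for each species. We show, through Descartes' rule of signs, that this price pushes the posterior away from the boundary for every population, without moving the centre of the posterior of the missing mass.

Several ingredients have precedents. Dust was used to model an excess of singletons by Camerlenghi, Corradin and Ongaro (2024). Penalties on unseen species appear in Wang and Lindsay (2005), and sign patterns of mixture residuals in Lindsay and Roeder (1997). Our localization step is closest to the work of Han, Mart\'inez Le\'on and Qian (2026) on the nonparametric maximum likelihood estimator. They compare it with locally perturbed mixing distributions, and control the boundary effects by an inequality in the spirit of Jiang and Zhang (2009). We need a version for posterior draws, with leading constant tending to one, and we prove it in full.

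Section 2 defines the prior and treats point estimators. Section 3 treats credible intervals, and Section 4 gives a numerical illustration. All proofs are in the Appendix.

\section{Good--Turing estimators via a split Dirichlet prior}

\subsection{The prior and its posterior}

The prior is obtained from a Dirichlet process by cutting each atom into equal parts and adding dust. It is generated in three steps.
\begin{itemize}
\item[i)] Draw a standard exponential variable $E$, and set
\[
\eta=\frac{1}{2+\log(1+E)},\qquad q=1-\eta,\qquad\theta=\log(1/\eta).
\]
\item[ii)] Given $\eta$, draw independently a standard exponential variable $b$, the points $(z_j)_{j\ge1}$ of a Poisson process with intensity $\theta z^{-1}e^{-z}\dd z$, and integers $(k_j)_{j\ge1}$ from the logarithmic series $\P[k_j=k]=q^k/(k\theta)$, $k\ge1$.
\item[iii)] With $T=b+\sum_jz_j$ and independent labels $Y_{j,i}\sim\nu_0$, set
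\[
P=\frac1T\Big(b\,\nu_0+\sum_{j\ge1}\frac{z_j}{k_j}\sum_{i=1}^{k_j}\delta_{Y_{j,i}}\Big).
\]
\end{itemize}
We write $\Pi$ for this prior. It has no tuning parameter and does not depend on $n$.

To describe the posterior, let $\pi_l(\lambda)=e^{-\lambda}\lambda^l/l!$. For a measure $G$ we always write $g_l=\int\pi_l\,\dd G$, and similarly $g_l'$ for $G'$, and so on. The gamma random measure with rate function $r$ is $G=\sum v\delta_\lambda$, where the pairs $(\lambda,v)$ form a Poisson process on $(0,\infty)^2$ with intensity $\lambda^{-1}v^{-1}e^{-r(\lambda)v}\dd\lambda\,\dd v$. Let $Q$ be its law for
\begin{equation}\label{rate}
r(\lambda)=1-q(1+\lambda)e^{-\lambda}=\eta\{\pi_0(\lambda)+\pi_1(\lambda)\}+\sum_{l\ge2}\pi_l(\lambda),
\end{equation}
and define the probability measure
\[
\tilde Q(\dd G)\propto F(G)\,Q(\dd G),\qquad F(G)=\prod_{l\ge2}g_l^{M_l}.
\]

\head{Proposition 1.} Condition on $\bX$ and $\eta$. Draw $G\sim\tilde Q$ and $f\sim\mathrm{Gamma}(M_1+1,1)$ independently, and condition the pair on $f>qg_1$. Given $(G,f)$, let $W$ be the sum of the points of a Poisson process with intensity $qe^{-\lambda}G(\dd\lambda)$. Then
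\begin{equation}\label{rep}
T_nD_n(0)\stackrel{\mathrm d}{=}f+(W-qg_1),
\end{equation}
where $T_n\sim\mathrm{Gamma}(n+1+\theta,1)$ is independent of $D_n(0)$.

\medskip

The measure $G$ plays the role of the superpopulation suggested by Good (1953). It is fitted to the species seen at least twice. The last term of \eqref{rep} has mean zero, so the singletons determine the centre of the posterior, provided that the constraint $f>qg_1$ is inactive. Most of our work consists in proving that it is inactive for every $p\in\mathcal P_n$.

\subsection{Large $n$ asymptotic equivalences for $\hD(l)$}

For each $p\in\mathcal P_n$ we define in the Appendix an event $A_n(p)$ on which the small frequency counts are close to their expectations. For large $n$ it satisfies $\P_p[A_n(p)]\ge1-n^{-2}$ for all $p\in\mathcal P_n$.

\head{Theorem 1.} Let the prior be $\Pi$.
\begin{itemize}
\item[i)] Uniformly over $p\in\mathcal P_n$ and over samples in $A_n(p)$,
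\[
\hD(0)=\frac{M_1+1+o(1)}{n+O(\log\log n)} .
\]
\item[ii)] Let $p$ be fixed, with $\#\{i:p_i\ge x\}$ regularly varying at zero with index $-\alpha$, $0<\alpha<1$. Then $\hD(l)/\cD(l)\to1$ for every $l\ge0$, $\P_p$-almost surely.
\end{itemize}

Part ii) is a frequentist counterpart of the equivalence of Favaro, Nipoti and Teh (2016). Part i) is much sharper, as the difference between the two estimators is negligible compared with their statistical error $\sqrt{V_n}/n$. This precision cannot be had for all $l$, with any prior.

\head{Proposition 2.} Consider any species sampling prior, possibly depending on $n$, that gives positive probability to every partition of the sample. Let $1\le l<l'$, and let $p$ be uniform on $n$ species. Then, for every $t>0$,
\[
\liminf_{n\to\infty}\ \P_p\Big[\max_{j\in\{l,l'\}}|\hD(j)-\cD(j)|>\frac{t}{\sqrt n}\Big]>0 .
\]

\medskip

This population lies in $\mathcal P_n$ for large $n$ when $c\le1-1/e$. The obstruction is that a Bayes rule always gives a species seen $l'$ times at least as much probability as one seen $l$ times, while the Good--Turing rule need not.

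\section{Credible intervals for $D_n(0)$}

The next theorem is our main result. Let $\Phi$ be the standard Gaussian distribution function.

\head{Theorem 2.} Let the prior be $\Pi$. Uniformly over $p\in\mathcal P_n$ and over samples in $A_n(p)$,
\begin{equation}\label{bvm}
\sup_{x\in\mathbb R}\Big|\Pi\Big[\frac{n\{D_n(0)-\cD(0)\}}{\sqrt{V_n}}\le x\ \Big|\ \bX\Big]-\Phi(x)\Big|\longrightarrow0 .
\end{equation}
Moreover, if $\hat q_n(a)$ is the posterior quantile of $D_n(0)$ of order $a\in(0,1)$, then
\begin{equation}\label{cover}
\sup_{p\in\mathcal P_n}\big|\P_p[D_n(0)\le\hat q_n(a)]-a\big|\longrightarrow0 .
\end{equation}

\medskip

Thus one-sided and equal-tailed credible intervals coincide asymptotically with the intervals of Esty, and have the nominal coverage. The representation \eqref{rep} gives a Bayesian meaning to each term of $V_n=M_1+2M_2-M_1^2/n$. The first is the uncertainty about $f$. The second is the variability of the total weight $W$ of the unseen species when the superpopulation is known. The third comes from the normalization by $T_n$.

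The posterior \eqref{beta} has no counterpart of the term $2M_2$, because its variance is at most its mean divided by $n$. No choice of the parameters repairs this.

\head{Proposition 3.} Let $\sigma\in[0,1)$ and $\vartheta>-\sigma$ be arbitrary functions of the observed partition. Let $C_n$ be the equal-tailed credible interval of any fixed level $1-a<1$ obtained from \eqref{beta}. Then
\[
\inf_{p\in\mathcal P_n}\P_p[D_n(0)\in C_n]\longrightarrow0 .
\]

\medskip

Three limitations should be noted. The exponent $60$ in the definition of $\mathcal P_n$ has not been optimized, and we do not know whether Theorem 2 holds under the minimal conditions for \eqref{esty}. Proposition 3 covers fixed and empirical Bayes choices of $(\sigma,\vartheta)$, but not hyperpriors. Finally, we do not treat discovery probabilities after an additional unobserved sample.

\section{Illustrations}

We consider the two \emph{Naegleria gruberi} libraries analysed by Favaro, Nipoti and Teh (2016). Their empirical Bayes estimates of $(\sigma,\vartheta)$ are $(0.669,46.241)$ for the aerobic library and $(0.656,155.408)$ for the anaerobic library. The table compares the posterior \eqref{beta} with the Gaussian law in Theorem 2.

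\begin{center}
\begin{tabular}{lcccccccc}
\hline
&&&&&\multicolumn{2}{c}{$\mathrm{PD}$ posterior}&\multicolumn{2}{c}{Gaussian law in \eqref{bvm}}\\
Library&$n$&$K_n$&$M_1$&$M_2$&mean&s.d.&mean&s.d.\\
\hline
Aerobic&959&473&346&57&0.361&0.0151&0.361&0.0191\\
Anaerobic&969&631&491&72&0.506&0.0149&0.507&0.0203\\
\hline
\end{tabular}
\end{center}

The point estimates are nearly identical, but the Poisson--Dirichlet standard deviations are smaller by about $21\%$ and $27\%$. Almost all of the difference is due to the term $2M_2$. The last two columns evaluate the limiting formula. Theorem 2 gives no bound on its distance from the exact posterior under $\Pi$ at these sample sizes.

\appendix
\section{Appendix}

After fixing notation, we prove: i) Proposition 1 and bounds on the posterior of $\eta$; ii) bounds on the superpopulation $G$; iii) Theorems 1 and 2; iv) Propositions 2 and 3.

Throughout, $n$ is large and $C$ denotes constants that may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. All bounds are uniform in the population, the sample and $\eta$, within the stated ranges. We set
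\[
L=\log n,\qquad d=\lceil L^2\rceil,\qquad\kappa=d^{-2},\qquad R=d^{21},\qquad\chi(\lambda)=\frac{1}{2\{1+(\lambda/R)^d\}}.
\]
The function $\KL(x,y)=x\log(x/y)-x+y$ is convex in $y$. We shall use repeatedly that, for $z\ge0$,
\begin{equation}\label{kl}
\KL(x,y)\ge(\sqrt x-\sqrt y)^2,\qquad\KL(x,y+z)\le\KL(x,y)+z,\qquad\pi_l(\lambda)\le e^{-\KL(l,\lambda)}.
\end{equation}

For $p\in\mathcal P_n$ let
\[
G_0=\sum_{i:\,0<np_i\le4R}\delta_{np_i},\qquad\mu_l=\int\pi_l\,\dd G_0\quad(l\ge1).
\]
Fewer than $n$ species have $np_i>4R$. By \eqref{kl}, $\sum_i\pi_l(np_i)-\mu_l$ is therefore negligible for $1\le l\le2R$. Using this, and splitting the integrals at $\lambda=3L$, we get
\begin{equation}\label{mu}
\mu_1\ge L^{60}/2,\qquad\mu_2\le2L\mu_1,\qquad\mu_3\le L\mu_2+1.
\end{equation}
Also $\mu_l\le n$ for all $l\ge1$. The event in Theorems 1 and 2 is
\[
A_n(p)=\big\{|M_l-\mu_l|\le L\sqrt{\mu_l}+2L^2\ \text{ for }1\le l\le2R\big\}.
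\]
If the sample size is Poisson with mean $n$, each $M_l$ is a sum of independent indicators, and Bernstein's inequality bounds the probability of the complement by $4Re^{-L^2/2}$. Conditioning on the sample size being $n$ multiplies this by at most $e\sqrt n$. Hence $\P_p[A_n(p)]\ge1-n^{-2}$.

\subsection{The posterior distribution}

\head{Proof of Proposition 1.} Fix $\eta$. Call $z_j/k_j$ the weight of each of the $k_j$ species in class $j$. The posterior is obtained by assigning the observed species to distinct species of $P$, or to the dust in the case of singletons, and weighting the prior by the likelihood of the assignment.

Under the prior, $T\sim\mathrm{Gamma}(1+\theta,1)$ is independent of $P$. Multiplying the likelihood by $T^n$ therefore leaves the posterior of $P$ and of the assignment unchanged, and turns $T$ into an independent $\mathrm{Gamma}(n+1+\theta,1)$ variable $T_n$. We call the result the tilted law. In the tilted likelihood, a species of weight $\lambda$ seen $l$ times contributes $\lambda^l$, and a singleton assigned to the dust contributes $b$. Furthermore $T_nD_n(0)=b+W$, where $W$ is the total weight of the unassigned species.

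Let $G$ be a gamma random measure with rate $1-qe^{-\lambda}$, and call its law $Q_0$. Given $G$, draw a Poisson process with intensity $qe^{-\lambda}G(\dd\lambda)$. The locations that receive exactly $k\ge1$ points have intensity
\[
\frac{\dd\lambda}{\lambda}\int_0^\infty\frac{(qve^{-\lambda})^k}{k!}\,e^{-v}\,\frac{\dd v}{v}=\frac{q^k}{k}\,e^{-k\lambda}\,\frac{\dd\lambda}{\lambda}.
\]
Setting $z=k\lambda$ shows that these points have the prior law of the species weights.

Now apply the multivariate Mecke formula (Last and Penrose, 2018, Chapter 4) conditionally on $(G,b)$. Under the tilted law, $(G,b)$ has distribution proportional to
\[
F(G)\,(b+qg_1)^{M_1}e^{-b}\,Q_0(\dd G)\,\dd b,
\]
and given $(G,b)$ the unassigned weights are still a Poisson process with intensity $qe^{-\lambda}G(\dd\lambda)$. Put $f=b+qg_1$. Since $e^{qg_1}Q_0(\dd G)$ is a finite multiple of $Q(\dd G)$, the result follows.\qed

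The same computation gives the weights of the observed species. Under the tilted law,
\begin{equation}\label{seen}
\E[T_nD_n(1)\mid G,f]=\frac{2qg_2}{f}M_1,\qquad\E[T_nD_n(l)\mid G,f]=(l+1)\frac{g_{l+1}}{g_l}M_l\quad(l\ge2).
\end{equation}

\head{Lemma 1.} For large $n$ and every sample, $\Pi[\eta<1/(3L)\mid\bX]\le n^{-3}$. For each fixed $t\in(0,1/2)$ and large $n$, $\Pi[\eta>t\mid\bX]\le n^{-3}$ whenever $M_2\ge L^2$.

\head{Proof.} Given $\eta$, the observed partition has probability $\ell(\eta)=B(q)/(1+\theta)_n$. Here $(x)_n$ is the rising factorial and $B(q)$ is the prior expectation of the tilted likelihood, summed over assignments. By the Mecke formula for the process of classes, $B(q)$ is a sum over all ways of sending some singletons to the dust and grouping the other observed species into classes. Sending $j$ singletons to the dust gives a factor $j!$. A class with $m$ observed species and $s$ observed individuals gives a factor $\Gamma(s)a_{m,s}(q)$, where
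\[
a_{m,s}(q)=\sum_{k\ge m}\frac{q^k}{k}\,\frac{k(k-1)\cdots(k-m+1)}{k^s}.
\]
Since $s\ge m$, we have $a_{m,s}(q)\le\theta m^{m-s}$. The term $k=m$ gives $a_{m,s}(q')\ge(4e)^{-m}m^{m-s}$ for every $q'\ge1/2$. Hence $\ell(\eta)\le\{4e(1+\theta)\}^n\ell(\eta')$ whenever $\eta\le\eta'$.

The event $\eta<1/(3L)$ implies $E>n^3/8$, and there $\{4e(1+\theta)\}^n\le e^{E/2}$. Comparing with $\eta'\in[1/3,1/2]$ bounds its posterior probability by $Ce^{-n^3/16}$.

For the second claim, $B$ is a power series with nonnegative coefficients and no term of degree less than $M_2$. So for $\eta>t$ and $\eta'\in[t/4,t/2]$,
\[
\frac{\ell(\eta')}{\ell(\eta)}\ge\Big(\frac{1-t/2}{1-t}\Big)^{M_2}n^{-C_t},
\]
where $C_t$ depends only on $t$. The interval $[t/4,t/2]$ has positive prior probability, and the claim follows.\qed

\subsection{Bounds on the superpopulation}

This part rests on three lemmas. Lemma 2 shows that a local modification cannot greatly increase the penalized likelihood of a draw from $\tilde Q$. Lemma 3 computes the gain from one such modification. Lemma 4 identifies the measure towards which the modification should point. They are combined in Lemma 5. We write $\tilde\E$ for expectation under $\tilde Q$, and $\varphi(\lambda)=\min\{\sqrt\lambda,1/\lambda\}$.

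\head{Lemma 2.} Let $\eta\ge1/(3L)$. Then $\tilde\E\int\varphi\,\dd G\le n^2$. Moreover, let $\xi:(0,\infty)\to[0,1/2]$ satisfy $\int\xi\,\dd\lambda/\lambda<\infty$. Let $H=\sum_{i=1}^mv_i\delta_{\lambda_i}$ be nonrandom, with $1\le m\le n$, $\lambda_i\in(0,n]$ and total mass at most $n^{14}$. Then
\begin{equation}\label{move}
\tilde\E\Big[\frac{F((1-\xi)G+H)}{F(G)}\exp\Big\{\int r\xi\,\dd G-\int r\,\dd H\Big\}\Big]\le\exp\Big\{2\int\xi\,\frac{\dd\lambda}{\lambda}+CmL\Big\}.
\end{equation}

\head{Proof.} Write $F(G)=\prod_{j=1}^k\int\phi_j\,\dd G$, where $k\le n$ and each $\phi_j$ is one of the $\pi_l$. For a gamma random measure with rate $r$ in which $\dd\lambda/\lambda$ is replaced by a base measure $\beta$, the moment formula for Poisson processes reads
\begin{equation}\label{moment}
\E F(G)=\sum_{\mathcal B}\ \prod_{B\in\mathcal B}(|B|-1)!\int r^{-|B|}\prod_{j\in B}\phi_j\,\dd\beta ,
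\end{equation}
the sum being over the partitions $\mathcal B$ of $\{1,\ldots,k\}$. An additional factor $\int\varphi\,\dd G$ either forms its own block or joins an existing one. Since $r\ge\eta$, $\varphi\le1$ and $\int\varphi\,\dd\lambda/\lambda=3$, we obtain $\tilde\E\int\varphi\,\dd G\le(3+n)/\eta\le n^2$.

Tilting $Q$ by $\exp\int r\xi\,\dd G$ gives a gamma random measure with rate $r(1-\xi)$, and then $(1-\xi)G$ has law $Q$. The normalizing constant is
\[
\exp\Big\{-\int\log(1-\xi)\frac{\dd\lambda}{\lambda}\Big\}\le\exp\Big\{2\int\xi\,\frac{\dd\lambda}{\lambda}\Big\}.
\]
It thus suffices to prove that $e^{-\int r\,\dd H}\,\E_QF(G+H)\le n^{Cm}\,\E_QF(G)$.

Let $I_i=[\lambda_i,\lambda_i(1+n^{-16})]$. Let $G_1,\ldots,G_m$ be gamma random measures with rate $r$ and base measures $(nm)^{-1}\mathbf 1_{I_i}\dd\lambda/\lambda$, independent of each other and of $G\sim Q$. The base measure of $G+\sum_iG_i$ is at most $(1+1/n)\dd\lambda/\lambda$. By \eqref{moment},
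\[
\E F\Big(G+\sum_iG_i\Big)\le e\,\E_QF(G).
\]
The total mass of $G_i$ is stochastically larger than a gamma variable with shape $s\in[n^{-19},1]$ and rate $r(\lambda_i)+n^{-15}$. A $\mathrm{Gamma}(s,1)$ variable exceeds $x$ with probability at least $se^{-x-1}/(1+x)$. Hence $G_i(I_i)\ge v_i$ for all $i$ with probability at least $n^{-Cm}e^{-\int r\,\dd H}$. On $I_i$ we have $\pi_l\ge e^{-1/n}\pi_l(\lambda_i)$ for every $l$. So on this event $F(G+\sum_iG_i)\ge e^{-1}F(G+H)$, which completes the proof.\qed

Call a measure $G$ on $(0,\infty)$ \emph{moderate} if $\int\varphi\,\dd G\le n^{14}$, and put
\[
\hat{\mathcal E}(G)=\sum_{l=2}^{2R}2\chi(l)\,\KL(M_l,g_l).
\]

\head{Lemma 3.} Fix $A\ge1$. Let $G$ and $G'$ be moderate. Suppose that $g_l\ge n^{-A}$ for every $l\ge2$ with $M_l>0$, and that $g_l'\ge1/n$ for $2\le l\le2R$. Set $u_l=\int\chi\pi_l\,\dd G$, $u_l'=\int\chi\pi_l\,\dd G'$ and
\[
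\Lambda_l=M_l\log\frac{g_l-u_l+u_l'}{g_l}+u_l-u_l' ,
\]
where the first term is zero if $M_l=0$. Then
\[
2\sum_{l\ge2}\Lambda_l\ge(1-C\kappa)\hat{\mathcal E}(G)-(1+C\kappa)\hat{\mathcal E}(G')-1 .
\]

\head{Proof.} \emph{Step 1: windows.} For $j\ge1$ we have $\pi_j/\varphi\le\max\{\pi_{j-1},(j+1)\pi_{j+1}\}$. So $g_j$ and $g'_j$ are at most $n^{16}$ for $1\le j\le2n$. Let $I_l=\{\lambda:|\sqrt\lambda-\sqrt l|\le3\sqrt d\}$. By the same inequality and \eqref{kl},
\begin{equation}\label{window}
\int_{I_l^c}\pi_{l+k}\,\dd(G+G')\le e^{-4d}\qquad(1\le l\le n,\ 0\le k\le\sqrt l).
\end{equation}
For $l\le2R$ we have $\chi(l)\ge2^{-d-2}$, so this bound remains negligible after division by $\chi(l)$.

If $2R<l\le n$, then $\chi\le1.5^{-d}$ on $I_l$, so $u_l$ is negligible. When $M_l>0$, so is $u_l/g_l$. The sum $\sum_{l>2R}u'_l$ is negligible too, as one sees by splitting the integral at $1.5R$ and using the Poisson tail bound below that point. Therefore $\sum_{l>2R}\Lambda_l\ge-o(1)$.

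If $l<R/4$, then $\chi=1/2+O(2^{-d})$ on $I_l$. Hence $u_l-\chi(l)g_l$ and $u'_l-\chi(l)g'_l$ are negligible.

\emph{Step 2: the range $R/4\le l\le2R$.} Let $J=\lfloor d^{10}/13\rfloor\le\sqrt l$. On $I_l$ the variable $y=\log(\lambda/l)$ satisfies $|y|\le1/J$. The function $y\mapsto\chi(le^y)/\chi(l)$ equals $1/\{1+\rho(e^{dy}-1)\}$ for some $\rho\in(0,1)$. It is thus analytic and bounded by $2$ in the complex disc $|y|\le1/(4d)$, and
\begin{equation}\label{taylor}
\frac{\chi(le^y)}{\chi(l)}=1+\sum_{j\ge1}\psi_jy^j,\qquad|\psi_j|\le2(4d)^j .
\end{equation}
Let $\epsilon$ denote negligible quantities. By \eqref{window} and \eqref{taylor},
\begin{equation}\label{first}
|u_l/\chi(l)-g_l|\le Cd^{-9}g_l+\epsilon,
\end{equation}
and the same holds for $G'$. For $0\le k\le J$ we have $e^{ky}\pi_l(\lambda)=b_k\pi_{l+k}(\lambda)$, where $b_k=(l+k)!/(l!\,l^k)\in[1,e]$. Since $g'_l\ge1/n$, this gives
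\begin{equation}\label{slow}
g_{l+k}+g'_{l+k}\le C(g_l+g_l')\qquad(0\le k\le J).
\end{equation}

We claim that $e_l=(u_l'-u_l)/\chi(l)-(g_l'-g_l)$ satisfies
\begin{equation}\label{comm}
|e_l|\le Cd^{-7}\Delta+\epsilon,\qquad\text{where }\Delta=\max_{0\le k\le J}|g'_{l+k}-g_{l+k}| .
\end{equation}
Let $\nu$ be the restriction of the signed measure $\pi_l\,\dd(G'-G)$ to $I_l$, and let
\[
\Omega(t)=\sum_{j=0}^d\frac{t^j}{j!}\int y^j\,\dd\nu .
\]
For $0\le t\le J$ the polynomial $\Omega(t)$ differs negligibly from $\int e^{ty}\dd\nu$. Hence $|\Omega(k)|\le e\Delta+\epsilon$ for $k=0,\ldots,J$. Markov's inequality for polynomials states that $\|S'\|\le(2d^2/J)\|S\|$ if $S$ has degree at most $d$, in the supremum norm on $[0,J]$. Every point of $[0,J]$ is within $1/2$ of an integer, so $\|\Omega\|\le2e\Delta+\epsilon$. Repeated use of the inequality gives
\[
\Big|\int y^j\,\dd\nu\Big|=|\Omega^{(j)}(0)|\le(2d^2/J)^j\|\Omega\|\qquad(j\le d).
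\]
Up to a negligible term, $e_l=\sum_{j\ge1}\psi_j\int y^j\,\dd\nu$. The terms with $j>d$ have a negligible sum, because $4d|y|\le Cd^{-9}$. The others sum to at most $2\sum_{j\geq1}(8d^3/J)^j\|\Omega\|$ in absolute value. This proves \eqref{comm}.

\emph{Step 3: a single term.} Fix $2\le l\le2R$, and drop the index $l$ from $M,g,g',u,u'$. If $g<n^{-A}$, then $M=0$. Since $\KL(0,x)=x$, Step 1 and \eqref{first} give
\begin{equation}\label{zero}
\Lambda_l\ge-u'\ge\chi(l)\{\KL(M,g)-(1+\kappa)\KL(M,g')\}-n^{-A}.
\end{equation}

Suppose now that $g\ge n^{-A}$. Write
\[
u=\chi(l)g(1+\beta),\qquad u'=\chi(l)g'(1+\beta'),\qquad1+\gamma=\frac{1+\beta'}{1+\beta}.
\]
The numbers $\beta,\beta',\gamma$ are $O(d^{-9})$, and they are negligible if $l<R/4$. With $\tau=u/g\in(0,1/2]$ we have $g-u+u'=(1-\tau)g+\tau g'(1+\gamma)$. By convexity,
\[
\Lambda_l=\KL(M,g)-\KL(M,g-u+u')\ge\tau\{\KL(M,g)-\KL(M,g'(1+\gamma))\}.
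\]
Put $k=\KL(M,g')$. By \eqref{kl}, $|M-g'|\le2\sqrt{g'k}+k$ and $M\le2g'+2k$. Consequently
\[
\KL(M,g'(1+\gamma))-k\le(g'-M)\gamma+M\gamma^2\le2\kappa k+C\kappa^{-1}g'\gamma^2 .
\]
We conclude that
\begin{equation}\label{term}
\Lambda_l\ge\chi(l)\big\{(1-C\kappa)\KL(M,g)-(1+C\kappa)\KL(M,g')-C\kappa^{-1}g'\gamma^2\big\}.
\end{equation}

\emph{Step 4: summing the errors.} The quantity $g'\gamma^2$ is negligible for $l<R/4$. For $l\ge R/4$, put $h_j=(\sqrt{g_j}-\sqrt{g_j'})^2$. We claim that
\begin{equation}\label{gam}
g'\gamma^2\le Cd^{-14}\sum_{k=0}^Jh_{l+k}+\epsilon .
\end{equation}
If $g/g'\notin[1/2,2]$, this follows from $g'\le Ch_l$ and $\gamma^2\le Cd^{-18}$. Otherwise we use the identity $g'(\beta'-\beta)=e_l+(g-g')\beta$. By \eqref{slow}, $\Delta^2\le Cg'\sum_{k=0}^Jh_{l+k}$, and \eqref{comm} gives the claim.

Multiply \eqref{gam} by $\chi(l)$ and sum over $l$. We have $\chi(l)\le C\chi(l+k)$ for $k\le J$, and $\chi(j)h_j$ is negligible for $2R<j\le2R+J$. The total is therefore at most
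\[
Cd^{-14}(J+1)\sum_{l=2}^{2R}\chi(l)h_l+\epsilon\le C\kappa^2\{\hat{\mathcal E}(G)+\hat{\mathcal E}(G')\}+\epsilon ,
\]
where we used $h_l\le2\KL(M_l,g_l)+2\KL(M_l,g_l')$. Summing \eqref{zero} and \eqref{term} proves the lemma.\qed

Next we consider a deterministic fitting problem. For finite measures $G$ on $[0,4R]$ put
\[
\mathcal E(G)=\sum_{l=2}^{4R}w_l\,\KL(\mu_l,g_l),\qquad w_l=2\chi(l)+n^{-10},\qquad\Psi(G)=\mathcal E(G)+\eta g_0 .
\]
The criterion $\Psi$ ignores the singletons and penalizes the unseen species. The essential point of the next lemma is that its minimizer never predicts more singletons than the true population does.

\head{Lemma 4.} The function $\Psi$ has a minimizer $G^*$. It consists of at most $2R+1$ atoms, none of them at zero, and
\[
g_1^*\le\mu_1,\qquad\Psi(G^*)\le3\eta^{1/3}\mu_2 .
\]

\head{Proof.} The term $\eta g_0$ bounds the total mass on the sublevel sets of $\Psi$. A minimizer therefore exists, by weak compactness and lower semicontinuity. All the $\mu_l$ are positive, hence so are $g_2^*,\ldots,g^*_{4R}$. Let $\Delta_l=g_l^*-\mu_l$ for $l\ge1$. The derivative of $\Psi$ at $G^*$ in the direction $\delta_\lambda$ is $e^{-\lambda}S(\lambda)$, where
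\[
S(\lambda)=\eta+\sum_{l=2}^{4R}\frac{w_l\Delta_l}{g_l^*}\,\frac{\lambda^l}{l!}.
\]
Thus $S\ge0$ on $[0,4R]$. Rescaling $G^*$ shows that $\int e^{-\lambda}S\,\dd G^*=0$. So $G^*$ is carried by zeros of $S$ in $(0,4R]$, and those in the interior are at least double.

Count each interior atom twice and an atom at $4R$ once, and let $k$ be the total. Then $1\le k\le4R$, which bounds the number of atoms. By Descartes' rule of signs, the coefficients of $S$ change sign at least $k$ times. The constant term is positive, so there are $2\le l_1<\cdots<l_k$ with
\[
(-1)^i\Delta_{l_i}>0\qquad(i=1,\ldots,k).
\]

Set $l_0=1$. There is a nonzero polynomial $B(\lambda)=\sum_{i=0}^ka_i\lambda^{l_i}$ that vanishes to second order at each interior atom, and vanishes at $4R$ if that point is an atom, since these are $k$ linear conditions on $k+1$ coefficients. By Descartes' rule again, the $a_i$ are nonzero and alternate in sign, and the prescribed zeros account for all positive zeros of $B$ with their multiplicities. Take $a_0>0$. Then $(-1)^ia_i>0$ for all $i$, and $B\ge0$ on $[0,4R]$. As $B$ vanishes on the support of $G^*$,
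\[
0\ge\int Be^{-\lambda}\,\dd G^*-\int Be^{-\lambda}\,\dd G_0=a_0\Delta_1+\sum_{i=1}^ka_i\,l_i!\,\Delta_{l_i}.
\]
Each term of the last sum is positive. Hence $\Delta_1<0$.

To bound $\Psi(G^*)$, let $t=\eta^{1/3}$. Form $G$ from $G_0$ by replacing each $\delta_\lambda$ with $\lambda<t$ by $\{\pi_2(\lambda)/\pi_2(t)\}\delta_t$. This is a finite measure, with $g_2=\mu_2$ and $g_l\ge\mu_l$ for $l\ge3$. Moreover
\[
\sum_{l\ge3}(g_l-\mu_l)\le\mu_2\sum_{l\ge3}\frac{2t^{l-2}}{l!}\le\frac{t\mu_2}{2},\qquad g_0\le\frac{2\mu_2}{t^2}.
\]
Since $w_l\le2$, \eqref{kl} gives $\Psi(G)\le t\mu_2+2\eta\mu_2/t^2=3\eta^{1/3}\mu_2$.\qed

\head{Lemma 5.} Let $p\in\mathcal P_n$, let the sample belong to $A_n(p)$, and let $\eta\ge1/(3L)$. With $\tilde Q$-probability at least $1-3n^{-3}$,
\begin{equation}\label{key}
qg_1\le(1-\eta/2)\mu_1\qquad\text{and}\qquad\max_{2\le l\le R}(\sqrt{g_l}-\sqrt{\mu_l})^2\le C(\eta^{1/3}\mu_2+L^{53}).
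\end{equation}

\head{Proof.} \emph{Step 1: the comparison measure.} Let $U=\sum_{j=1}^{4R}\delta_j$. Then $\int\pi_l\,\dd U\le2$ for all $l$, and $\int\pi_l\,\dd U\ge1/n$ for $2\le l\le4R$. Put $G'=G^*+U$.

By Lemma 4 and \eqref{kl}, $g_l^*\le Cn^{11}$ for $l\in\{0,2,3,\ldots,4R\}$. At each point of $[0,4R]$ one of the corresponding $\pi_l$ is at least $1/n$. So $G'$ has total mass at most $n^{14}$, and it has at most $6R+1$ atoms. Since $\pi_1\le\pi_0+\pi_2$ and $g_2^*\le C\mu_2$, we also have
\begin{equation}\label{star}
\mathcal E(G^*)+\eta(g_0^*+g_1^*)\le C\eta^{1/3}\mu_2 .
\end{equation}

\emph{Step 2: a likelihood inequality.} Let $\xi=\chi\mathbf 1\{\lambda\ge n^{-20}\}$, so that $\int\xi\,\dd\lambda/\lambda\le CL$. By Lemma 2 and Markov's inequality, each of the following fails with probability at most $n^{-3}$:
\begin{itemize}
\item[a)] $\int\varphi\,\dd G\le n^5$;
\item[b)] $g_l\ge n^{-A}$ for all $l\ge2$ with $M_l>0$, where $A$ is an absolute constant;
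\item[c)] $\log\{F((1-\xi)G+\chi G')/F(G)\}+\int r\xi\,\dd G-\int r\chi\,\dd G'\le CRL$.
\end{itemize}
For b), apply \eqref{move} with the zero function and $H=\delta_l$, use $F(G+\delta_l)/F(G)\ge1/(ng_l)$, and take a union bound over $l\le n$. From now on we assume a), b) and c).

Let $G^\circ$ be the restriction of $G$ to $[n^{-20},4R]$, and let $G^+=G^\circ+U$. By a), $G^\circ$ has mass at most $n^{15}$. Also by a), the part of $G$ below $n^{-20}$ contributes at most $n^{-5}$ to $g_1$ and at most $n^{-25}$ to $\sum_{l\ge2}g_l$. The part above $4R$ contributes negligibly to $g_l$ for $l\le2R$. In particular
\begin{equation}\label{plus}
g_l\le g_l^+\le g_l+2\qquad(2\le l\le2R).
\end{equation}

Now use the expansion \eqref{rate} of $r$, the monotonicity of $F$, and the fact that $\chi=1/2+O(2^{-d})$ on $(0,R/2]$. They show that the left side of c) is at least
\[
\sum_{l\ge2}\Lambda_l+\frac\eta2(g_0^\circ+g_1)-\frac\eta2(g_0'+g_1')-1 .
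\]
Lemma 3 then yields
\begin{equation}\label{oracle}
(1-C\kappa)\hat{\mathcal E}(G)+\eta(g_0^++g_1)\le(1+C\kappa)\hat{\mathcal E}(G')+\eta(g_0^*+g_1^*)+CRL .
\end{equation}

\emph{Step 3: removing the sampling noise.} On $A_n(p)$, for $2\le l\le2R$ and $1/n\le x\le n^{16}$,
\begin{equation}\label{noise}
|\KL(M_l,x)-\KL(\mu_l,x)|\le\kappa\,\KL(\mu_l,x)+CL^{11}.
\end{equation}
If $\mu_l\le200L^{10}$, then $M_l\le CL^{10}$, and the difference
\[
M_l\log M_l-\mu_l\log\mu_l-(M_l-\mu_l)(1+\log x)
\]
is $O(L^{11})$. Otherwise $|M_l-\mu_l|\le2L\sqrt{\mu_l}$, and we write the difference as $\KL(M_l,\mu_l)+(M_l-\mu_l)\log(\mu_l/x)$. The first term is at most $4L^2$. Put $k=\KL(\mu_l,x)$. The inequality $e^y-1-y\ge\min\{y^2,|y|\}/e$ gives $|\log(x/\mu_l)|\le\sqrt{ek/\mu_l}+ek/\mu_l$. The second term is thus bounded in absolute value by
\[
2L\sqrt{ek}+2eLk/\sqrt{\mu_l}\le\kappa k+CL^2/\kappa ,
\]
and \eqref{noise} follows.

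We have $RL^{11}\le CL^{53}$. By a), the weights $n^{-10}$ and the indices $l>2R$ contribute $o(1)$ to $\mathcal E(G^+)$. Hence \eqref{kl}, \eqref{plus} and \eqref{noise} give
\[
\mathcal E(G^+)\le(1+C\kappa)\hat{\mathcal E}(G)+CL^{53},\qquad\hat{\mathcal E}(G')\le(1+\kappa)\mathcal E(G^*)+CL^{53}.
\]
Inserting these in \eqref{oracle}, we obtain
\begin{equation}\label{final}
(1-C\kappa)\mathcal E(G^+)+\eta(g_0^++g_1)\le(1+C\kappa)\mathcal E(G^*)+\eta(g_0^*+g_1^*)+CL^{53}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{star} and \eqref{final}, $\mathcal E(G^+)\le C(\eta^{1/3}\mu_2+L^{53})$. Since $w_l\ge1/2$ for $l\le R$, this proves the second bound in \eqref{key}.

Moreover $\Psi(G^+)\ge\Psi(G^*)$, so \eqref{final} and \eqref{mu} imply
\[
\eta(g_1-g_1^*)\le C\kappa\{\mathcal E(G^+)+\mathcal E(G^*)\}+CL^{53}\le C(\kappa\mu_2+L^{53})\le CL^{-3}\mu_1 .
\]
As $\eta^2\ge1/(9L^2)$ and $g_1^*\le\mu_1$, it follows that $g_1\le(1+\eta/4)\mu_1$. Multiplying by $q=1-\eta$ gives the first bound.\qed

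\subsection{Proofs of the theorems}

\head{Proof of Theorem 1.} Fix $\eta\ge1/(3L)$ and a sample in $A_n(p)$. Then
\[
M_1-(1-\eta/2)\mu_1\ge\mu_1/(7L)\ge L^{20}\sqrt{\mu_1}.
\]
By Lemma 5 and the Chernoff bound for the gamma distribution, the event $f>qg_1$ in Proposition 1 has probability $1-O(n^{-3})$. Conditioning on it changes the law of $(G,f)$ by $O(n^{-3})$ in total variation. By the Cauchy--Schwarz inequality, it changes the mean of $f$ by $O(n^{-1/2})$. Since $\E[W\mid G,f]=qg_1$, taking expectations in \eqref{rep} gives
\[
(n+1+\theta)\,\E[D_n(0)\mid\bX,\eta]=M_1+1+O(n^{-1/2}).
\]
Here $\theta\le\log(3L)$. Averaging over $\eta$ and using Lemma 1 proves i).

Under the assumption of ii), $\mu_l\sim c_ln^\alpha\ell(n)$ for each fixed $l\ge1$, with $c_l>0$ and one slowly varying function $\ell$ (Gnedin, Hansen and Pitman, 2007). Thus $p\in\mathcal P_n$ for large $n$, and almost surely $A_n(p)$ occurs for all large $n$. The case $l=0$ follows from i).

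Fix $l\ge1$ and a small $t>0$. By Lemma 1 we may assume $1/(3L)\le\eta\le t$, at a cost $O(n^{-3})$ in $\hD(l)$. Outside an event of probability $O(n^{-3})$, both \eqref{key} and $|f/M_1-1|\le t$ hold. The conditional expectation in \eqref{seen} is then
\[
(l+1)M_{l+1}\{1+O(t^{1/6})+o(1)\},
\]
with a constant depending on $l$ and $\alpha$. The exceptional event contributes $O(n^{-1/2})$ to $\E[T_nD_n(l)]$, by the Cauchy--Schwarz inequality. Dividing by $\E[T_n]\sim n$ and letting $t\to0$ proves ii).\qed

\head{Proof of Theorem 2.} It is enough to argue along an arbitrary sequence of populations $p\in\mathcal P_n$ and of samples in $A_n(p)$. Put $s^2=M_1+2M_2$, so that $s^2\sim\mu_1+2\mu_2$. If $M_2<L^2$ then $\mu_2=o(s^2)$, and otherwise the second part of Lemma 1 applies. In both cases $\eta^{1/3}\mu_2/s^2\to0$ in posterior probability. We may therefore condition on a sequence of values $\eta\ge1/(3L)$ with $\eta^{1/3}\mu_2=o(s^2)$.

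As in the proof of Theorem 1, we may treat $G$ and $f$ as independent. By \eqref{mu} and \eqref{key}, with probability tending to one,
\[
qg_2=M_2+o(s^2),\qquad g_3\le CLs^2=o(s^3).
\]
Given $G$, the variable $W-qg_1$ is a centred sum of Poisson points, with second and third cumulants $2qg_2$ and $6qg_3$. Hence, for real $t$,
\[
\E\big[e^{\mathrm it(W-qg_1)/s}\mid G,f\big]=\exp\{-t^2qg_2/s^2+O(|t|^3g_3/s^3)\}=e^{-t^2M_2/s^2}+o(1).
\]
Since $(f-M_1)/\sqrt{M_1}$ is asymptotically standard Gaussian, \eqref{rep} gives
\begin{equation}\label{clt}
(T_nD_n(0)-M_1)/s\stackrel{\mathrm w}{\longrightarrow}N(0,1).
\end{equation}

It remains to remove $T_n$. The variable $Z_n=(T_n-n)/\sqrt n$ is asymptotically standard Gaussian and is independent of $D_n(0)$. As $s=o(M_1)$, \eqref{clt} shows that $nD_n(0)/M_1\to1$ in probability. Let $\rho_n=M_1/(s\sqrt n)$, so that $\rho_n^2\le M_1/n\le1-c/2$. Then
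\[
\frac{T_nD_n(0)-M_1}{s}=\frac{nD_n(0)-M_1}{s}+\rho_nZ_n+o_P(1).
\]
Take any subsequence along which $\rho_n\to\rho$. By independence, the characteristic function of $\{nD_n(0)-M_1\}/s$ converges to $e^{-(1-\rho^2)t^2/2}$. Since $V_n=(1-\rho_n^2)s^2$ and $\rho<1$, this proves \eqref{bvm}.

It follows that, uniformly on $A_n(p)$,
\[
\hat q_n(a)=\cD(0)+\{\Phi^{-1}(a)+o(1)\}\sqrt{V_n}/n .
\]
Every sequence $p\in\mathcal P_n$ satisfies the conditions for \eqref{esty}. Indeed $\E_p[M_1]\le(1-c+o(1))n$, by the definition of $A_n(p)$ and the bound on its probability. This proves \eqref{cover}.\qed

\subsection{Proofs of the negative results}

\head{Proof of Proposition 2.} Select one species seen $l$ times and one seen $l'$ times. Let $\mathfrak p(a,a')$ be the prior probability of a partition in which their blocks have sizes $a$ and $a'$ and the other blocks are as observed. By Kingman's representation (Pitman, 2006, Chapter 2),
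\[
\mathfrak p(a,a')=\int x^{a-1}y^{a'-1}\,\Gamma(\dd x,\dd y)
\]
for a symmetric finite measure $\Gamma$ on $[0,1]^2$. Dust corresponds to a zero coordinate, with $0^0=1$. By symmetry,
\[
\mathfrak p(l,l'+1)-\mathfrak p(l+1,l')=\frac12\int(xy)^{l-1}(y^{l'-l}-x^{l'-l})(y-x)\,\Gamma(\dd x,\dd y)\ge0 .
\]
Dividing by $\mathfrak p(l,l')$ gives $\hD(l)/M_l\le\hD(l')/M_{l'}$. Consequently
\[
\frac{n}{M_l}\{\cD(l)-\hD(l)\}+\frac{n}{M_{l'}}\{\hD(l')-\cD(l')\}\ge\frac{(l+1)M_{l+1}}{M_l}-\frac{(l'+1)M_{l'+1}}{M_{l'}} .
\]

For the uniform population, the vector $n^{-1/2}\{M_j-n\pi_j(1)\}_{1\le j\le l'+1}$ is asymptotically centred Gaussian (Sevast'yanov and Chistyakov, 1964). Its limiting covariance is that of the residuals of the indicators $\mathbf 1\{N=j\}$ after linear regression on $N\sim\mathrm{Poisson}(1)$. This matrix is nonsingular, because a nonzero finitely supported function of $N$ is not affine.

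By the delta method, $\sqrt n$ times the right side of the last display converges to a nondegenerate centred Gaussian variable. It therefore exceeds any fixed level with positive limiting probability. Since $n/M_l$ and $n/M_{l'}$ converge in probability to positive constants, the result follows.\qed

\head{Proof of Proposition 3.} We use a weighted form of the urn construction of Stam (1983). Let the population be uniform on a random number $S\ge1$ of species, with $\P[S=s]\propto s^nn^{s/2}/s!$. Given $S=s$, a partition with $k$ blocks has probability $s^{-n}s!/(s-k)!$. It follows that the number $N=S-K_n$ of unseen species is Poisson with mean $\sqrt n$, independently of the partition.

The ratio
\[
\frac{\P[S=s+1]}{\P[S=s]}=\frac{\sqrt n\,(1+1/s)^n}{s+1}
\]
decreases in $s$. It equals $n^{1/6+o(1)}$ at $s=\lfloor3n/(2L)\rfloor$, and $n^{-1/6+o(1)}$ at $s=\lceil3n/L\rceil$. So $S$ lies between these two values with probability tending to one. For such $S$ the sum $\sum_inp_ie^{-np_i}=ne^{-n/S}$ lies between $n^{1/3+o(1)}$ and $n^{2/3+o(1)}$, and the population belongs to $\mathcal P_n$. Also, with probability tending to one,
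\[
n/L\le K_n\le4n/L,\qquad\sqrt n/2\le N\le2\sqrt n .
\]

Condition on a partition with $K_n$ in this range. When $N=j$, the value of $nD_n(0)$ is $x_j=nj/(K_n+j)$. For $\sqrt n/2\le j\le2\sqrt n$ we have $x_j\le2L\sqrt n$ and $x_{j+1}-x_j\ge L/5$.

Let $\hat x/n$ be the mean of \eqref{beta}. The variance of \eqref{beta} is at most $\hat x/n^2$. By Chebyshev's inequality, $x_j/n\in C_n$ implies $|x_j-\hat x|\le(2\hat x/a)^{1/2}$, and hence $|x_j-\hat x|\le C_a(L\sqrt n)^{1/2}$. This leaves $O(n^{1/4}L^{-1/2})$ values of $j$, each of probability $O(n^{-1/4})$. The coverage averaged over $S$ therefore tends to zero, and so does its infimum over $\mathcal P_n$.\qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Arbel, J., Favaro, S., Nipoti, B. and Teh, Y. W. (2017). Bayesian nonparametric inference for discovery probabilities: credible intervals and large sample asymptotics. \emph{Statistica Sinica} \textbf{27}, 839--858.
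\item Balocchi, C., Favaro, S. and Naulet, Z. (2022). Bayesian nonparametric inference for ``species-sampling'' problems. arXiv:2203.06076.
\item Camerlenghi, F., Corradin, R. and Ongaro, A. (2024). Contaminated Gibbs-type priors. \emph{Bayesian Analysis} \textbf{19}. arXiv:2108.11997.
\item Castillo, I. and Rousseau, J. (2015). A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Annals of Statistics} \textbf{43}, 2353--2383.
\item Cerquetti, A. (2019). Exact Good--Turing characterization of the two-parameter Poisson--Dirichlet superpopulation model. arXiv:1901.09665.
\item Colombi, A., Beraha, M., Durante, D. and Favaro, S. (2026). Bayesian nonparametric inference for modal missing species and features. arXiv:2609.07186.
\item Esty, W. W. (1983). A normal limit law for a nonparametric estimator of the coverage of a random sample. \emph{Annals of Statistics} \textbf{11}, 905--912.
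\item Favaro, S., Nipoti, B. and Teh, Y. W. (2016). Rediscovery of Good--Turing estimators via Bayesian nonparametrics. \emph{Biometrics} \textbf{72}, 136--145.
\item Franssen, S. E. M. P. and van der Vaart, A. W. (2022). The Bernstein--von Mises theorem for the Pitman--Yor process of nonnegative type. \emph{Electronic Journal of Statistics} \textbf{16}. arXiv:2102.06059.
\item Gnedin, A., Hansen, B. and Pitman, J. (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. \emph{Probability Surveys} \textbf{4}, 146--171.
\item Good, I. J. (1953). The population frequencies of species and the estimation of population parameters. \emph{Biometrika} \textbf{40}, 237--264.
\item Han, Y., Mart\'inez Le\'on, U. and Qian, J. (2026). Local statistical adaptation of the nonparametric maximum likelihood estimator in mixture models. arXiv:2612.29396.
\item Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Annals of Statistics} \textbf{37}, 1647--1684.
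\item Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\item Lijoi, A., Mena, R. H. and Pr\"unster, I. (2007). Bayesian nonparametric estimation of the probability of discovering new species. \emph{Biometrika} \textbf{94}, 769--786.
\item Lindsay, B. and Roeder, K. (1997). Moment-based oscillation properties of mixture models. \emph{Annals of Statistics} \textbf{25}, 378--386.
\item Pitman, J. (1996). Some developments of the Blackwell--MacQueen urn scheme. In \emph{Statistics, Probability and Game Theory}, 245--267. Institute of Mathematical Statistics.
\item Pitman, J. (2006). \emph{Combinatorial Stochastic Processes}. Springer.
\item Sevast'yanov, B. A. and Chistyakov, V. P. (1964). Asymptotic normality in a classical problem with balls. \emph{Teoriya Veroyatnostei i ee Primeneniya} \textbf{9}, 223--237.
\item Stam, A. J. (1983). Generation of a random partition of a finite set by an urn model. \emph{Journal of Combinatorial Theory, Series A} \textbf{35}, 231--240.
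\item Wang, J.-P. Z. and Lindsay, B. G. (2005). A penalized nonparametric maximum likelihood approach to species richness estimation. \emph{Journal of the American Statistical Association} \textbf{100}, 942--959.
\item Zhang, C.-H. and Zhang, Z. (2009). Asymptotic normality of a nonparametric estimator of sample coverage. \emph{Annals of Statistics} \textbf{37}, 2582--2595.
\end{list}

\end{document}
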